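# One-pass sketching of Wasserstein distances on arbitrary metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much memory is needed to approximate the $p$-Wasserstein distance between two $n$-point multisets in one pass over a stream of insertions and deletions. For $p=1$, polylogarithmic memory has been known to give a polylogarithmic approximation since Indyk's work of 2004. The case $p>1$, which includes $W_2$ and bottleneck matching, has remained open. We settle it for every finite metric space, every $p\in[1,\infty]$ and every approximation factor $\alpha$, up to polylogarithmic factors in the memory and in $\alpha$. The answer is a packing number of the ground space, which we call its bridging number. It is a lower bound for all one-pass algorithms, and a linear sketch attains it. On the grid $[\Delta]^d$, for fixed $d$ and $p>1$, the space complexity of $\alpha$-approximation is $\tilde\Theta(1+\min\{n/\alpha^{p'},(\Delta/\alpha^{p'})^d\})$, where $p'=p/(p-1)$. The upper bound $\tilde O(1+n/\alpha^{p'})$ holds in every metric space.

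## 1 INTRODUCTION

We consider transportation distances in the geometric streaming model [1]. Points are inserted into and deleted from two multisets $\mu$ and $\nu$. An algorithm sees each update once, and must then estimate $W_p(\mu,\nu)$, the least $\ell_p$ norm of the vector of edge lengths in a perfect matching of $\mu$ to $\nu$.

A small example shows what changes when $p>1$. On the line, take $\mu=\{0,\dots,h-1\}$ and $\nu=\{1,\dots,h\}$. Shifting each point by one step gives $W_p=h^{1/p}$. If the common points are deleted, then $\mu-\nu$ is unchanged, but the distance becomes $h$. Shared points act as *relays*, and a summary has to retain enough of them without knowing which will be needed. Our question is the following.

> **How much memory does a one-pass $\alpha$-approximation of $W_p$ require when $p>1$?**

**Review of earlier work.** The Earth Mover's Distance $W_1$ depends only on $\mu-\nu$, and random trees embed it into $\ell_1$ with logarithmic distortion [2, 3]. This is the basis of Indyk's streaming algorithm [1], of the planar trade-off in [4], and of the high-dimensional algorithms in [5, 6]. By the example above, no summary of $\mu-\nu$ alone can give comparable guarantees for $p>1$.

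The closest work is that of Andoni, Naor and Neiman [7]. They point out that no nontrivial sketching algorithm was known for $W_2$, and they rule out sketches of constant size and constant approximation over $\mathbb R^3$. Their bounds leave room for polylogarithmic size and approximation. Recent algorithms with multiplicative guarantees for $W_p$ [8, 9] keep the whole input in memory. Streaming methods for sliced distances [10] estimate a different quantity. We know of no earlier space–approximation trade-off for streaming $W_p$ with $p>1$.

Our **contribution** is to determine this trade-off separately for each ground space.

1. We identify a geometric obstruction: many well-separated places at which a chain of relays can make transport $\alpha$ times cheaper.
2. We prove that this is the only obstruction, by constructing a linear sketch of matching size. This is the main part of the paper.

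Several ideas are borrowed. Chains of points are used as wires in [7]. Adding a penalty per hop before embedding a metric into a tree is a device from hop-constrained network design [11]. Hitting long paths with a random sample is classical [12], and sparse recovery on tree coordinates appears in [13]. Replacing a cell by the distribution of the data inside it is related to the data-dependent weights of [6]. Lemma 1 is a discrete analogue of Peyre's comparison between $W_2$ and a weighted negative Sobolev norm [14].

## 2 THE SKETCHING PROBLEM

**Notation.** Let $(X,\rho)$ be a metric space with $M\ge2$ points, whose nonzero distances lie in $[1,\Phi]$. The inputs are vectors $\mu,\nu\in\mathbb Z_{\ge0}^X$ of equal total mass, at most $n$. We write
$$\sigma=\mu-\nu,\qquad m=\mu+\nu,\qquad \Lambda=\log_2(2nM\Phi),\qquad \tfrac1p+\tfrac1{p'}=1 .$$
For $p<\infty$,
$$W=W_p(\mu,\nu)=\min_\pi\Big(\sum_{x,y}\pi(x,y)\rho(x,y)^p\Big)^{1/p},$$
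where $\pi$ ranges over the couplings of $\mu$ and $\nu$. For integer inputs the minimum is attained by a matching. $W_\infty$ is the least possible length of the longest matched edge. An *$\alpha$-approximation* returns $\hat W\in[W,\alpha W]$ with probability at least $2/3$.

A *flow* is a finite collection of directed arcs with nonnegative amounts. Its *divergence* is outflow minus inflow. An arc with a negative amount stands for the reversed arc.

**The bridging number.** A *chain* with $h$ hops is a sequence $x_0,\dots,x_h$ in $X$. Its *length* is the $\ell_p$ norm of $(\rho(x_{i-1},x_i))_{i\le h}$. For $p<\infty$, its *cost* is the $p$-th power of its length.

Fix $\alpha>1$. Let $B(R,g)$ be the set of points $x$ from which some chain with at most $g$ hops and length at most $R/\alpha$ reaches a point at distance at least $R$ from $x$.

> **Definition.** The bridging number $\kappa_p(X,n,\alpha)$ is the largest $k\ge1$ such that, for some $R>0$, the set $B(R,\lfloor n/k\rfloor)$ contains $k$ points at pairwise distances at least $2R$. It is $0$ if there is no such $k$.

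**Remarks.**

1. The hop bound $n/k$ ensures that all $k$ chains fit into one input.
2. If $\rho^p$ is a metric, the length of a chain is at least the distance between its ends. Hence $\kappa_p=0$, and in particular $\kappa_1=0$.
3. The bridging number is nondecreasing in $p$.

## 3 ASSUMPTIONS

We place no restriction on $X$. The model is as follows.

- The space $X$ and the parameters $n,p,\alpha$ are known in advance, and the stream does not depend on the random bits.
- We count the bits kept between updates. Random bits and the final decoding are not charged.

A *linear sketch* stores integer linear functions of $(\mu,\nu)$, possibly modulo fixed integers. It can be maintained under insertions and deletions, and sketches of separate parts of the data can be added.

Free randomness is inessential for nonuniform algorithms. There are at most $(M+1)^{2n}$ inputs, so by Newman's argument [15] the random string can be drawn from a fixed list of $O(n\Lambda)$ strings. Its index takes $O(\Lambda)$ bits.

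**Results used from the literature.**

- **(T1) Random partitions [16].** Let $\varrho$ be a metric on $X$ whose nonzero distances are at least $\theta$. There are random partitions $P_0,P_1,\dots$, each refining the next, such that $P_0$ consists of singletons, the cells of $P_\ell$ have $\varrho$-diameter at most $2^\ell\theta$, and, for an absolute constant $C_0$,
$$\mathbb E\sum_\ell 2^\ell\theta\,\mathbf 1[P_\ell\text{ separates }x,y]\le C_0\,\varrho(x,y)\log_2M\qquad(x,y\in X).$$
- **(T2) Sparse recovery (see [17]).** For $z\in\{-U,\dots,U\}^N$, there is a linear sketch of $O(K\log(NU/\eta))$ bits which, with probability $1-\eta$, returns $z$ if $z$ has at most $K$ nonzero entries and reports failure otherwise.
- **(T3) Norm estimation [18, 19].** For such $z$, a linear sketch of $O(\log(NU)\log(1/\eta))$ bits returns a number in $[\|z\|_1,2\|z\|_1]$ with probability $1-\eta$.
- **(T4) Indexing [20].** Suppose Alice holds $k$ bits and sends one message, from which Bob must recover any one specified bit with probability $2/3$. Then the message has $\Omega(k)$ bits, even with shared randomness.

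## 4 SPACE BOUNDS AND APPROXIMATION TRADE-OFFS

We state the main result, specialize it to concrete spaces, and then describe the sketch. The detailed proofs are in the supplementary material.

**Main theorem (space complexity of $W_p$).** *Let $X$ be a finite metric space as above, $p\in[1,\infty]$, $\alpha>1$ and $\kappa=\kappa_p(X,n,\alpha)$.*

1. *Every one-pass algorithm that approximates $W_p$ within a factor smaller than $\alpha$ uses $\Omega(\kappa)$ bits, even on insertion-only streams.*
2. *There is a linear sketch of $O((1+\kappa)\Lambda^4)$ bits that gives an $O(\alpha\Lambda^4)$-approximation of $W_p$.*

*All implied constants are absolute.*

In particular, a family of instances admits $\mathrm{poly}(\Lambda)$ space and approximation if and only if its bridging number is at most $\mathrm{poly}(\Lambda)$ for some $\alpha\le\mathrm{poly}(\Lambda)$. Table 1 evaluates the bridging number in several cases.

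**Table 1.** Order of $1+\kappa_p(X,n,\alpha)$ for $p>1$. The constants may depend on $d$ and $s$, and $\zeta=(1/s-1/p)^{-1}$.

| Ground space | Order of $1+\kappa_p$ |
|---|---|
| any $X$ | at most $1+n/\alpha^{p'}$ |
| $[\Delta]^d$ with any $\ell_q$ norm | $1+\min\{n/\alpha^{p'},\ (\Delta/\alpha^{p'})^d\}$ |
| $[\Delta]$ with $\rho(i,j)=\lvert i-j\rvert^{1/s}$, $p\le s$ | $1$ |
| $[\Delta]$ with $\rho(i,j)=\lvert i-j\rvert^{1/s}$, $1\le s<p$ | $1+\min\{n,\Delta\}/\alpha^{\zeta}$ |

When $p>1$ is fixed, the first two rows allow the logarithmic loss in the approximation to be moved into the space bound.

**Consequence 1 (all metric spaces).** *Fix $p\in(1,\infty]$. For every $X$ and every $\alpha\ge1$, a linear sketch of $(1+n/\alpha^{p'})\Lambda^{O(1)}$ bits gives an $\alpha$-approximation of $W_p$.*

**Consequence 2 (grids).** *Fix $p\in(1,\infty]$ and $d\ge1$. For every $\alpha\ge1$, the one-pass space complexity of $\alpha$-approximating $W_p$ on $[\Delta]^d$ is, up to a factor polylogarithmic in $n\Delta$,*
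$$1+\min\{n/\alpha^{p'},\ (\Delta/\alpha^{p'})^d\}.$$

In the plane this is $1+\min\{n/\alpha^2,\Delta^2/\alpha^4\}$ for $W_2$, and $1+\min\{n/\alpha,\Delta^2/\alpha^2\}$ for bottleneck matching. The last two rows of Table 1 show that the threshold in $p$ for polylogarithmic space depends on the geometry and need not be $1$.

**Proof of the main theorem.** Part 1 is a reduction from (T4), given in A.1. For part 2, we build a tree whose cells are connected by cheap chains. Mass is moved up the tree wherever the cells have small diameter. Large cells occur only near a few *hubs*, where we keep exact counts. The decoder routes the remaining mass through the hubs and through sampled relays.

• **Reductions and parameters.** Put $p_0=\max\{1,\log_2n\}$. For $p>p_0$ we have $W_p\le W_{p_0}\le2W_p$ and $\kappa_{p_0}\le\kappa_p$. We may therefore assume $p\le p_0\le\Lambda$. Set
$$k=\kappa+1,\quad g=\lfloor n/k\rfloor,\quad \tau=\ln(900n^4),\quad\gamma=4\tau+4,\quad\beta=800C_0\log_2M .$$
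If $g\le\gamma$, then $n=O(k\Lambda)$, and (T2) recovers $\mu$ and $\nu$ exactly within the claimed space. So assume $g>\gamma$.

Let $J$ be the least integer with $2^J\ge g/\gamma$. Then $J\ge1$ and $2^J\le g$. Let $L=\lceil\log_2((2+\beta)n)\rceil$, so that $J\le L=O(\Lambda)$.

We run the following construction in parallel for each guess $\theta=2^{pj}/n$, where $0\le j\le\lceil\log_2(n\Phi)\rceil$. Write
$$\delta_\ell=2^\ell\theta,\qquad R_\ell=\alpha\,\delta_\ell^{1/p},\qquad B_\ell=B(R_\ell,g)\qquad(0\le\ell\le L).$$

• **The tree.** Let $\rho_\theta(x,y)$ be the minimum of $\text{cost}+\theta\cdot\text{hops}$ over all chains from $x$ to $y$. This is a metric. Its nonzero values are at least $\theta$, and $\rho_\theta\le\rho^p+\theta$.

Apply (T1) to $\rho_\theta$. A *node* $u$ is a cell of $P_\ell$ together with its level $\ell(u)=\ell\le J$. Nodes of level $0$ are *leaves*, and nodes of level $J$ are *top nodes*. Fix a point $c_u\in u$ for each node. By the definition of $\rho_\theta$,
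$$\text{any two points of a level-}\ell\text{ node are joined by a chain of cost}\le\delta_\ell\text{ with}\le2^\ell\text{ hops}.\tag{1}$$

Call a level-$\ell$ node *tame* if its $\rho$-diameter is less than $2R_\ell$, and *wild* otherwise. Leaves are tame. Each point of a wild node has another point of that node at distance at least $R_\ell$. By (1) and $2^\ell\le g$,
$$\text{every wild node of level }\ell\text{ is contained in }B_\ell.\tag{2}$$

• **Hubs.** For $0\le\ell\le L$, let $H_\ell$ be a maximal subset of $B_\ell$ with pairwise distances at least $2R_\ell$. By the choice of $k$ and $g$, we have $|H_\ell|\le\kappa$.

Assign each node $u$ with $c_u\in B_\ell$ and $\operatorname{diam}_\rho u\le4R_\ell$ to a nearest point of $H_\ell$ to $c_u$. The nodes assigned to one point $h\in H_\ell$ form a *hub of scale $\ell$*. We write $\mathrm{hub}_\ell(u)$ for the scale-$\ell$ hub containing $u$.

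A *station* is a tame node or a hub. Each station $s$ has a center $c_s$, a radius $r_s$ and a measure $\omega_s$:

| Station $s$ | $c_s$ | $r_s$ | $\omega_s$ |
|---|---|---|---|
| leaf $\{x\}$ | $x$ | $0$ | $m$ restricted to $\{x\}$ |
| tame node $u$ of level $\ell\ge1$ | $c_u$ | $2R_\ell$ | $m$ restricted to $u$ |
| hub of scale $\ell$ at $h$ | $h$ | $6R_\ell$ | sum of the restrictions of $m$ to its nodes |

In each case $\omega_s$ is supported within distance $r_s$ of $c_s$. Let $m(s)$ be its total mass, and put
$$D(s,s')=\rho(c_s,c_{s'})+r_s+r_{s'} .$$

• **The tree flow.** Let $u$ be a node of level $\ell<J$ with parent $v$. The *arc of $u$* carries the amount $\sigma(u)=\sum_{x\in u}\sigma(x)$, and is defined as follows:

| | $v$ tame | $v$ wild |
|---|---|---|
| $u$ tame | $u\to v$ | $u\to\mathrm{hub}_{\ell+1}(u)$ |
| $u$ wild | $\mathrm{hub}_\ell(u)\to v$ | no arc |

These hubs exist by (2). In the lower left case we also use $\operatorname{diam}_\rho u<2R_{\ell+1}\le4R_\ell$.

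Give the arc of $u$ the *price* $a=\delta_{\ell+1}$, so that $\alpha a^{1/p}=R_{\ell+1}$. In all three cases its endpoints $s,s'$ satisfy
$$\max\{\rho(c_s,c_{s'}),\,r_s,\,r_{s'}\}\le6\alpha a^{1/p}.\tag{3}$$

Let $T$ be the flow formed by these arcs. It has divergence $\sigma(x)$ at the leaf $\{x\}$, and divergence zero at tame nodes of level $0<\ell<J$. Thus
$$\operatorname{div}T=\sigma-b,$$
where $\sigma$ is placed on the leaves and $b$ is supported on hubs and tame top nodes. The vector $b$ is linear in $\sigma$, and $b(u)=\sigma(u)$ at a tame top node $u$. The total price of $T$ is at most
$$A=\sum_{\text{all nodes }u}\delta_{\ell(u)+1}\,|\sigma(u)| .$$

• **The sketch.** Sample each node $u$ independently with probability $q_u=\min\{1,2^{\ell(u)}\gamma/g\}$. Every top node is sampled, and $q_u<1$ for all other nodes.

Let $z$ be the vector listing $m(x)$ for the sampled leaves $\{x\}$, and $\sigma(u)$ for the other sampled tame nodes. We store:

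1. the numbers $b(s)$ and $m(s)$ for every hub $s$;
2. a sketch (T2) of $z$, with $K=\lceil100k\gamma(\beta+4)\rceil$;
3. a sketch (T3) of $(2^{\ell(u)}\sigma(u))_u$, which yields an estimate $\hat A\in[A,2A]$.

The tree, the hubs and the sample do not depend on the input, so this is a linear sketch.

• **The decoder.** If $z$ is recovered, then $b$ is known. Give capacity $|z_u|$ to each sampled tame node $u$, capacity $3m(s)$ to each hub $s$, and capacity $0$ to all other stations. Define
$$E^p=\min\sum_{s\ne s'}F(s,s')\,D(s,s')^p,$$
where $F$ ranges over the flows on stations with $\operatorname{div}F=b$ whose inflow and outflow at each station are both at most its capacity. Put
$$\boxed{\ \hat W_\theta=16p(L+2)^2\big(E+18\alpha\hat A^{1/p}\big)\ }$$
Set $\hat W_\theta=\infty$ if the recovery fails or no such flow exists. The output is $0$ if $\hat A=0$, and $\min_\theta\hat W_\theta$ otherwise.

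• **Every guess gives an upper bound.** The flow $T+F$ can be spread over the input points with small congestion. This gives $W\le\hat W_\theta$ for every $\theta$ (A.2 and A.3).

• **One guess gives a small value.** Suppose $W^p\le n\theta$. With probability at least $0.97$, the vector $z$ is sparse enough to be recovered, $A\le\beta n\theta$, and $E\le88\alpha((2+\beta)n\theta)^{1/p}$ (A.4 and A.5). A union bound completes the proof (A.6).

## 5 CONCLUSION

The bridging number determines the one-pass space complexity of $W_p$ on every finite metric space, up to polylogarithmic factors in the space and in the approximation. Linear sketches are optimal in this sense, and deletions do not make the problem harder. On grids of fixed dimension, with $p>1$ fixed, the loss can be confined to the space bound.

We have not optimized the powers of $\Lambda$, or the time and workspace of the decoder. Our upper bound also applies when two parties hold $\mu$ and $\nu$ and summarize them separately, as in [7]. Our lower bound uses interleaved updates to both multisets, so it does not apply to nonlinear sketches in that model.

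## A SUPPLEMENTARY MATERIAL

### A.1 Proof of the lower bound

Let $\kappa\ge1$, and let $R$ and $x_1,\dots,x_\kappa$ witness the bridging number. Stop the chain from $x_i$ at its first point $y_i$ with $\rho(x_i,y_i)\ge R$. It then has at most $n/\kappa-1$ interior points, all at distance less than $R$ from $x_i$.

Alice holds $\kappa$ bits. For each $i$ whose bit is $1$, she inserts the interior points of chain $i$ into both $\mu$ and $\nu$. She then sends the memory state to Bob. Bob holds an index $j$, and inserts $x_j$ into $\mu$ and $y_j$ into $\nu$. Each multiset has at most $n$ points.

- If bit $j$ is $1$, shift the points along chain $j$ and match all other points to themselves. This gives $W\le R/\alpha$.
- If bit $j$ is $0$, every point of $\nu$ is either $y_j$ or lies within $R$ of some $x_i$ with $i\ne j$. All these points are at distance at least $R$ from $x_j$, so $W\ge R$.

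An approximation with factor smaller than $\alpha$ distinguishes the two cases. The bound follows from (T4). ∎

### A.2 Proof that flows of small congestion bound $W_p$

**Lemma 1.** *Let $1\le p<\infty$ and $Q\ge1$. Let $f$ be a flow on $X$ with divergence $\sigma$, whose inflow and outflow at each $x$ are at most $Qm(x)$. Then*
$$W\le4pQ\,C_f,\qquad\text{where } C_f^p=\sum_{x,y}f(x,y)\rho(x,y)^p .$$

*Proof.* Put $\mu_t=\mu-t\sigma$. For $0\le t\le\frac12$ we have $\mu_t\ge tm$. Let
$$t_i=\tfrac12(1+1/Q)^{-i},\qquad h_i=t_i-t_{i+1}=t_{i+1}/Q\qquad(i\ge0).$$

The outflow of $h_if$ is at most $t_{i+1}m\le\mu_{t_{i+1}}$. So moving mass according to $h_if$, and leaving the remaining mass in place, is a coupling of $\mu_{t_{i+1}}$ and $\mu_{t_i}$. Hence $W_p(\mu_{t_{i+1}},\mu_{t_i})\le h_i^{1/p}C_f$.

Since $X$ is finite, $W_p(\mu,\mu_t)\to0$ as $t\to0$. The triangle inequality gives
$$W_p(\mu,\mu_{1/2})\le C_f\sum_{i\ge1}(1+1/Q)^{-i/p}\le\frac{p\,C_f}{\ln(1+1/Q)}\le2pQ\,C_f .$$
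The reversed flow gives the same bound for $W_p(\nu,\mu_{1/2})$. ∎

### A.3 Proof that $W\le\hat W_\theta$ for every guess

Assume that the sketches (T2) and (T3) answer correctly and that $\hat W_\theta<\infty$. Let $F$ attain $E$. The flow $T+F$ has divergence $\sigma$ on the leaves and zero at all other stations.

We first bound its congestion. For every node, $|\sigma(u)|\le m(u)$.

- At a tame node $u$, the incident arcs of $T$ belong to $u$ or to its children. Their total amount is at most $2m(u)$, and the capacity of $u$ is at most $m(u)$.
- At a hub $s$, the incident arcs of $T$ belong to distinct nodes of $s$. Their total amount is at most $m(s)$, and the capacity of $s$ is $3m(s)$.

So the inflow and the outflow of $T+F$ at any station $s$ are at most $4m(s)$. In particular, no flow touches a station with $m(s)=0$.

Replace each arc $s\to s'$ of amount $\varphi$ by the flow
$$\varphi\,\frac{\omega_s}{m(s)}\otimes\frac{\omega_{s'}}{m(s')}$$
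on $X$, and call the sum $f$. Then $f$ has divergence $\sigma$. Each point lies in $J+1$ nodes, and each node lies in at most $L+1$ hubs. Therefore the inflow and outflow of $f$ are at most
$$4\sum_s\omega_s\le4(L+2)^2m .$$

Mass on an arc $s\to s'$ travels a distance of at most $D(s,s')$. By (3), an arc of $T$ with price $a$ has $D\le18\alpha a^{1/p}$. Hence $C_f^p\le E^p+(18\alpha)^pA$. Lemma 1 with $Q=4(L+2)^2$ gives $W\le\hat W_\theta$. ∎

### A.4 Proof of the bounds on $A$ and on the sparsity of $z$

Here and in A.5, assume $W^p\le n\theta$, and fix an optimal matching $\pi$.

The number $|\sigma(u)|$ is at most the number of matched pairs with exactly one end in $u$. A pair separated at level $\ell$ therefore contributes at most $2\delta_{\ell+1}=4\delta_\ell$ to $A$ at that level. By (T1),
$$\mathbb EA\le4C_0\log_2M\sum_{(x,y)\in\pi}\rho_\theta(x,y)\le4C_0\log_2M\,(W^p+n\theta)\le\frac{\beta n\theta}{100}.$$
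So, with probability at least $0.99$,
$$A\le\beta n\theta .\tag{4}$$

Fix a tree satisfying (4). We have $q_u\le2^{\ell(u)}\gamma/g$, the vector $m$ has at most $2n$ nonzero entries, and $n/g\le2k$. Thus the expected number of nonzero entries of $z$ is at most
$$\sum_uq_u|\sigma(u)|+\frac{2n\gamma}{g}\le\frac\gamma g\Big(\frac A{2\theta}+2n\Big)\le k\gamma(\beta+4).$$
With probability at least $0.99$, the vector $z$ has at most $K$ nonzero entries. ∎

### A.5 Proof of the bound on $E$

Fix a tree satisfying (4). We construct a feasible flow for the decoder.

**Paths.** View each matched pair $(x,y)$ with $x\ne y$ as an arc between leaves, with amount $1$ and price $\rho(x,y)^p+\theta$. These *matching arcs* also satisfy (3).

The flow $G=\pi-T$ is integral and has divergence $b$. Its total price, counted with amounts, is at most
$$W^p+n\theta+A\le(2+\beta)n\theta\le\delta_L.\tag{5}$$

Decompose $G$ into unit cycles and simple unit paths, with $b(s)$ paths starting at each station where $b(s)>0$, and $-b(s)$ paths ending at each station where $b(s)<0$. Discard the cycles. We fix this decomposition before sampling the nodes.

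The paths contain at most $n+2nJ\le3n^2$ arcs in total, so they have at most $9n^4$ subpaths. Moreover:

- At most $m(x)$ paths visit the leaf $\{x\}$. Indeed, $b$ vanishes there, and the outflow of $G$ is at most $\mu(x)+\max\{0,-\sigma(x)\}\le m(x)$.
- At most $2m(u)$ paths visit any tame node $u$, and at most $m(s)$ paths visit any hub $s$. This follows from the bounds on incident arcs in A.3.

**Stops.** A station on a path is a *stop* of that path if it is one of the following:

- an endpoint of the path;
- a hub;
- a sampled leaf;
- a sampled tame node $u$ such that the path uses the arc of $u$.

Cut every path at its stops into *segments*. The interior stations of a segment are tame nodes.

**Segments have few hops.** Give each arc between two tame nodes an *owner*. A matching arc is owned by its tail, and the arc of $u$ is owned by $u$. An owner $u$ is never a top node, so $q_u=2^{\ell(u)}\gamma/g<1$.

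The centers of the two ends of such an arc are joined by a chain whose cost is at most the price of the arc, and which has at most $2^{\ell(u)+1}=2q_ug/\gamma$ hops. For a matching arc this chain is a single hop. For a tree arc it is given by (1), applied to the parent.

Consider a subpath, and the set of its interior stations that own one of its arcs. If their sampling probabilities sum to more than $\tau$, the probability that none is sampled is at most $e^{-\tau}$. Since $9n^4e^{-\tau}=0.01$, with probability at least $0.99$ every such set contains a sampled node. Assume that this event holds.

A sampled owner is a stop. So in any segment, the probabilities of the interior owners sum to at most $\tau$. An interior station owns at most two arcs of the segment, and each end owns at most one. Hence
$$\text{the chains of all tame-to-tame arcs of a segment have at most }(4\tau+4)g/\gamma=g\text{ hops in total}.\tag{6}$$

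**Shortcutting a segment.** Consider a segment of total price $a_*$. Let $w_0,\dots,w_r$ be its tame stations in order. Only the two ends of the segment can be hubs, and no arc joins two hubs, so this list is nonempty.

For $i<j$, let $a(i,j)$ be the price of the part between $w_i$ and $w_j$. Let $\ell(i,j)$ be the least $\ell\ge0$ with $\delta_\ell\ge a(i,j)$. All prices are at least $\theta$, so by (5),
$$\ell(i,j)\le L,\qquad R_{\ell(i,j)}\le2\alpha\,a(i,j)^{1/p}.\tag{7}$$

Put $i_0=0$. Given $i_{t-1}$, let $i_t$ be the least $j\in(i_{t-1},r]$ such that
$$\rho(c_{w_{i_{t-1}}},c_{w_j})\ge R_{\ell(i_{t-1},j)},$$
as long as such a $j$ exists. This produces indices $i_1<\dots<i_N$, where possibly $N=0$. Put $i_{N+1}=r$ and $a_t=a(i_{t-1},i_t)$, with $a(r,r)=0$. Then $\sum_ta_t\le a_*$.

Let $1\le t\le N$, $u=w_{i_t}$ and $\ell=\ell(i_{t-1},i_t)$. By (6), there is a chain from $c_u$ back to $c_{w_{i_{t-1}}}$ with at most $g$ hops and cost at most $\delta_\ell$. Its length is at most $R_\ell/\alpha$, and it reaches distance at least $R_\ell$. Hence $c_u\in B_\ell$.

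The arc entering $u$ has price at least $\delta_{\ell(u)}$, so $\ell(u)\le\ell$ and $\operatorname{diam}_\rho u<2R_\ell$. Therefore $s_t=\mathrm{hub}_\ell(u)$ exists.

Let $s_0$ and $s_{N+1}$ be the two ends of the segment. Replace the segment by the unit route
$$s_0\to s_1\to\dots\to s_{N+1},$$
omitting any arc from a station to itself. Let $F$ be the sum of these routes over all segments. Each route has the same ends as its segment, so $\operatorname{div}F=b$.

**Capacities.** Each use of a station as a stop, or as an inserted hub, adds at most $1$ to its inflow and at most $1$ to its outflow.

- A sampled leaf $\{x\}$ is a stop at most $m(x)$ times.
- A tame top node $u$ is a stop only as an endpoint, hence $|\sigma(u)|$ times.
- Any other tame node $u$ is a stop only if it is sampled and its own arc is used, hence at most $|\sigma(u)|$ times.
- A hub $s$ is a stop at most $m(s)$ times. Each visit of a path to a tame node $u\in s$ causes at most one insertion of $s$. So there are at most $\sum_{u\in s}2m(u)=2m(s)$ insertions.

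Thus $F$ is feasible.

**Cost.** Return to one segment, and put
$$x_t=c_{w_{i_t}},\qquad e_t=\rho(c_{s_t},x_t)+r_{s_t}\qquad(0\le t\le N+1).$$
By the triangle inequality,
$$D(s_{t-1},s_t)\le e_{t-1}+\rho(x_{t-1},x_t)+e_t .$$

We bound these terms in turn.

- By the minimality of $i_t$ and by (7), the station preceding $w_{i_t}$ has its center within $2\alpha a_t^{1/p}$ of $x_{t-1}$. By (3), the last arc adds at most $6\alpha a_t^{1/p}$. So $\rho(x_{t-1},x_t)\le8\alpha a_t^{1/p}$. The same bound holds for $t=N+1$, where the selection rule found no further index.
- For $1\le t\le N$, the hub $s_t$ has scale $\ell=\ell(i_{t-1},i_t)$. So $e_t\le8R_\ell\le16\alpha a_t^{1/p}$.
- Applying (3) to the first and last arcs of the segment gives $e_0,e_{N+1}\le12\alpha a_*^{1/p}$.

Hence $\|e\|_p\le40\alpha a_*^{1/p}$, and Minkowski's inequality gives
$$\sum_tD(s_{t-1},s_t)^p\le(88\alpha)^pa_* .$$
Summing over all segments and using (5), we obtain
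$$E\le88\alpha\big((2+\beta)n\theta\big)^{1/p}.\tag{8}$$
∎

### A.6 Final step of the proof

There are $O(\Lambda)$ guesses. Choose $\eta=\Theta(1/\Lambda)$ in (T2) and (T3) so that all these sketches answer correctly with probability at least $0.99$. Then $\hat A=0$ exactly when $\sigma=0$, that is, when $W=0$.

If $W>0$, then $1\le W\le n\Phi$, so some guess satisfies $W\le(n\theta)^{1/p}\le2W$. For this guess, the three events in A.4 and A.5 hold together with probability at least $0.97$. By (4) and (8),
$$\hat W_\theta=O\big(pL^2\alpha(2+\beta)^{1/p}W\big)=O(\alpha\Lambda^4W).$$
By A.3, no guess returns less than $W$. The output is therefore an $O(\alpha\Lambda^4)$-approximation with probability at least $0.96$.

For each guess, the hubs use $O(\kappa\Lambda)$ counters of $O(\Lambda)$ bits. The sketch (T2) uses $O(K\Lambda)=O(k\Lambda^3)$ bits, and (T3) uses $O(\Lambda^2)$ bits. The total over all guesses is $O((1+\kappa)\Lambda^4)$. ∎

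### A.7 Proof of Table 1 and of the consequences

**Any space.** By Hölder's inequality, a chain with $h$ hops that reaches distance $R$ has length at least $Rh^{-1/p'}$. If its length is at most $R/\alpha$, then $h\ge\alpha^{p'}$. Hence $\kappa\le n/\alpha^{p'}$.

**Grids.** Every nonzero hop has length at least $1$, so a chain that reaches distance $R$ has length at least $R^{1/p}$. Thus $B(R,g)$ is empty unless $R\ge\alpha^{p'}$. A $2R$-separated subset of $[\Delta]^d$ has at most $(1+d\Delta/R)^d$ points. Together with the previous bound, this gives the upper estimate.

Conversely, let $R=h=\lceil\alpha^{p'}\rceil$. A chain of $h$ unit steps along an axis has length $h^{1/p}\le R/\alpha$. Starting such chains on a sublattice of spacing $2h$ gives
$$\kappa\ge\min\{\lfloor n/h\rfloor,\ \lfloor\Delta/(2h)\rfloor^d\}.$$

**The line with $\rho(i,j)=|i-j|^{1/s}$.** If $p\le s$, then $\rho^p$ is a metric and $\kappa=0$.

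Let $p>s$. A chain with $h$ hops that reaches distance $R$ has integer steps of total size at least $R^s$. Its length is at least $Rh^{-1/\zeta}$ by Hölder's inequality, and it is also at least $R^{s/p}$. So a length of at most $R/\alpha$ forces $h\ge\alpha^\zeta$ and $R^s\ge\alpha^\zeta$. This gives $\kappa\le\min\{n/\alpha^\zeta,\,1+\Delta/\alpha^\zeta\}$.

For the converse, take $h=\lceil\alpha^\zeta\rceil$ and $R=h^{1/s}$, and use chains of $h$ unit steps whose starting points are $\lceil2^s\rceil h$ apart.

**Consequences 1 and 2.** Let $C\Lambda^4$ be the loss in part 2 of the main theorem. If $\alpha>C\Lambda^4$, apply part 2 with $\alpha/(C\Lambda^4)$ in place of $\alpha$, and use Table 1. For fixed $p$ (and fixed $d$ in Consequence 2), this changes the space bound by a factor $\Lambda^{O(1)}$.

If $\alpha\le C\Lambda^4$, store the input exactly in $O(\min\{n,M\}\Lambda)$ bits, using either (T2) or one counter per coordinate. This is also within the stated bounds.

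The lower bound in Consequence 2 is part 1 of the main theorem, applied with $2\alpha$ in place of $\alpha$. ∎
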